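\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{\sc Theorem}[section]
\newtheorem{prop}[theor]{\sc Proposition}
\newtheorem{cor}[theor]{\sc Corollary}
\newtheorem{lemma}[theor]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\sc Definition}
\newtheorem{exa}[theor]{\sc Example}
\newtheorem{rem}[theor]{\sc Remark}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dettwo}{\operatorname{det}_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{A Local Formula for the Signs of the Leading Coefficients of Resultants and Discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
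We attach to a lattice simplex an integer, its flag defect, by counting certain flags of faces after reducing the vertices modulo 2. In terms of this number, the sign of every leading coefficient of the sparse resultant is a product of explicit local signs over the cells of the corresponding mixed subdivision. The same method gives the signs for toric Chow forms, principal $A$-determinants and all $A$-discriminants, and removes the undetermined sign from the product formula for initial forms.

We also show that the 2-mixed volume of Arkhipova and Esterov is the ordinary mixed volume plus a boundary term made of flag defects, and that it is not the polarization of any function of polytopes.
\end{abstract}

\section*{Introduction}

The leading coefficients of resultants and discriminants, that is, the coefficients at the vertices of their Newton polytopes, are governed by coherent subdivisions. Gelfand, Kapranov and Zelevinsky showed that the leading coefficient of the principal $A$-determinant at a triangulation $T$ is $\pm\prod_{\sigma\in T}\Vol(\sigma)^{\Vol(\sigma)}$. They also found how the sign changes when $T$ is modified along one circuit \cite[Chapter 10, Section 1]{gkz}. The leading terms were found up to sign for toric Chow forms in \cite{ksz}, and for the sparse mixed resultant by Sturmfels \cite{st}. More generally, every initial form of the resultant is, up to sign, a product of smaller resultants (see \cite{st}, and \cite{djs} for arbitrary supports).

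The closest earlier work is that of Arkhipova and Esterov \cite{ae}. Starting from Khovanskii's 2-determinant \cite{kh}, they defined an $\F_2$-valued 2-mixed volume for sufficiently generic tuples of lattice polytopes. They used it to express the \emph{quotient} of two leading coefficients of the resultant in $n$ variables through a tuple of $(n+1)$-dimensional polytopes built from the two gradings. Khovanskii and Monin \cite{km} determined the signs in the Poisson identities for developed systems. These results compare two expressions with each other. They do not say how to read the sign of one coefficient from its own subdivision.

In this paper we give such a rule. Reduce the vertices of a lattice simplex $\sigma$ modulo 2, and label each face by the lexicographically smallest point of its affine span over $\F_2$. Let $N(\sigma)$ be the number of complete flags of faces whose labels are all different. The \emph{flag defect} $\nu(\sigma)=\frac12(N(\sigma)-\Vol(\sigma))$ is an integer. We prove that the leading coefficients of the principal $A$-determinant and of the sparse resultant are, respectively,
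\[
\prod_{\sigma\in T}(-1)^{\nu(\sigma)}\Vol(\sigma)^{\Vol(\sigma)}
\qquad\text{and}\qquad
\prod_{C\in T}(-1)^{\rho(C)}.
\]
In the second product $C$ runs over the cells of the mixed subdivision, and $\rho(C)$ is the sum of the flag defects of the Cayley simplices of $C$ (Theorem \ref{res} and Corollary \ref{EA}). These formulas fix the signs of all resultants at once, and with this choice the product formula for initial forms holds exactly, on every face of the Newton polytope. We also obtain the signs for toric Chow forms (Theorem \ref{chow}) and for arbitrary $A$-discriminants (Theorem \ref{disc}), which include hyperdeterminants and mixed discriminants. Although the leading monomial of the resultant involves only the mixed cells, no formula of this kind can do without the other cells (Proposition \ref{nomixed}).

The authors of \cite{ae} left open the convex-geometric nature of the 2-mixed volume. We show that their 2-intersection number, with no genericity assumption on the polytopes, is the mixed volume plus the flag defect of the projected boundary (Theorem \ref{stokes}). Their quotient formula follows from this and Theorem \ref{res}. We also prove a strong form of their remark that the 2-mixed volume is not the polarization of a measure: it is not the polarization of any function, and it has no symmetric multilinear extension to all tuples (Theorem \ref{nopol}).

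Passing from one triangulation to another through circuits is the method of \cite{gkz} and \cite{ae}. Summation over the faces of a Cayley polytope is used for volumes and discriminants in \cite{es}. Flags with distinct minimal elements are those that describe no-broken-circuit bases of matroids \cite{bj}. The new ingredient is a congruence modulo 4 for the number of these flags (Theorem \ref{cong}).

\section*{Structure of the paper}

Section 1 fixes the notation and recalls what we need about resultants and the 2-mixed volume. Section 2 introduces the flag defect and proves the congruence. Section 3 applies it to the 2-mixed volume. Section 4, which relies on Section 3 only in one remark, computes the signs of the leading coefficients.

\section{Preliminaries}

\subsection{Configurations and Subdivisions}

Throughout, $n\geqslant1$. A \emph{lattice} $\Lambda$ of dimension $d$ is the set of integer points of a $d$-dimensional affine subspace of $\R^m$ spanned by integer points. A \emph{configuration} is a finite family of points of $\Lambda$, with repetitions allowed. It is \emph{full} if its affine span has dimension $d$. For a family $\sigma$ of $d+1$ points, $\Vol(\sigma)\in\Z_{\geqslant0}$ is the volume of its convex hull, normalized so that a unimodular simplex has volume 1. We call $\sigma$ a \emph{simplex} if $\Vol(\sigma)>0$.

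\begin{defin}
Let $A$ be a full configuration and $\omega\in\R^A$ a weight. A \emph{cell} of $\omega$ is a full subfamily of $A$ which, for some affine function $\ell$, is the set of points where $\omega+\ell$ attains its maximum on $A$. The set of cells is denoted by $S_\omega$. The weight is \emph{generic} if all its cells are simplices; then $S_\omega$ is a \emph{coherent triangulation}.
\end{defin}

Generic weights are dense. For a given $\omega$ and all sufficiently small $\eta$,
\begin{equation}\label{refine}
S_{\omega+\eta}=\bigcup_{D\in S_\omega}S_{\eta|_D}.
\end{equation}

Let $Z$ be a family of $d+2$ points. By Cramer's rule, suitable numbers $\lambda_z=\pm\Vol(Z\setminus z)$ form an affine relation on $Z$. Put
\[
g(Z)=\gcd_z\lambda_z,\qquad V(Z)=\tfrac12\sum_z|\lambda_z|,\qquad \kappa(Z)=g(Z)+V(Z)\bmod 2 .
\]
If $Z$ is not full, all three vanish. If $Z$ is full, $V(Z)$ is the volume of $\conv Z$, and $g(Z)$ is the index of the lattice generated by the differences of its points. In this case $Z$ has two triangulations $T_\pm(Z)=\{Z\setminus z\mid \pm\lambda_z>0\}$. A weight $\eta$ induces one or the other according to the sign of $\sum\lambda_z\eta_z$.

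\begin{defin}
A \emph{tuple} $Y=(Y_0,\ldots,Y_n)$ in $\Z^k$ consists of $n+1$ nonempty configurations. For a nonempty $I\subset\{0,\ldots,n\}$, its \emph{Cayley configuration} is
\[
Y_I=\bigcup_{i\in I}\{\epsilon_i\}\times Y_i\subset\Z^{n+1}\times\Z^k,
\]
where $\epsilon_0,\ldots,\epsilon_n$ is the standard basis. It is considered in the lattice $\Lambda_I$ of dimension $k+|I|-1$ spanned by the sets $\{\epsilon_i\}\times\Z^k$, $i\in I$. We write
\[
J(Y)=\{i\mid |Y_i|\geqslant2\},\qquad \|Y\|=\sum_i(|Y_i|-1).
\]
\end{defin}

We identify $Y$ with $Y_{\{0,\ldots,n\}}$. Thus $Y$ is full if its Minkowski sum is $k$-dimensional. The cells of a weight on $Y$ are again tuples, namely the cells of the usual mixed subdivision.

If $\|Y\|=k$ and $I\supset J(Y)$, then $Y_I$ has $\dim\Lambda_I+1$ points. Its volume does not depend on $I$: it is the absolute value of the determinant of the $k$ vectors that join one point of each $Y_i$ to the other points of $Y_i$. A simplex $Y$ is called \emph{mixed} if none of its components has more than two points.

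\subsection{The Sparse Resultant}

For a tuple $A$ of finite sets in $\Z^n$, let $f_i=\sum_{a\in A_i}c_{i,a}x^a$. We use the convention of \cite{es,ds}. If the closure of the set of systems with a root in $(\C\setminus0)^n$ is a hypersurface, then $\Res_A\in\Z[c]$ is its irreducible equation raised to the number of roots of a generic such system. Otherwise $\Res_A=\pm1$. This defines $\Res_A$ up to sign. It is homogeneous in the coefficients of $f_i$, and its degree is the mixed volume of the other $n$ supports \cite{ds}. Here and below, mixed volumes are normalized to count roots. In particular, $\Res_A=\pm1$ unless $A$ is full.

The irreducible resultant of \cite{st,ae} is the resultant of the essential subtuple in the lattice that it generates, so this case is included.

The \emph{initial form} $\init_\omega F$ of a polynomial is the sum of its terms of maximal weight.

\begin{theor}[{\cite[Theorem 4.1]{st}, \cite[Theorem 1.1]{djs}}]\label{prod}
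For every full tuple $A$ in $\Z^n$ and every weight $\omega$,
\[
\init_\omega\Res_A=\pm\prod_{D\in S_\omega}\Res_D .
\]
\end{theor}

Our cells contain only the points lifted onto the upper hull. The statement reduces to the case in which all points are so lifted. Namely, apply it to the concave envelope of $\omega$, and set the coefficients of the points below the envelope to zero. For points that do not affect the convex hulls of the supports, this has the same effect on the resultant as deleting them \cite{ds}.

By the degree formula, a simplex $C$ has $\Res_C=\pm m_C$, where
\[
m_C=\begin{cases}
c_{i,a}^{\Vol(C)}&\text{if $C$ is mixed and $C_i=\{a\}$,}\\
1&\text{if $C$ is not mixed.}
\end{cases}
\]

\subsection{The 2-Determinant and the 2-Mixed Volume}

Let $e_0,\ldots,e_k\in\Z^k$, and let $\lambda_0,\ldots,\lambda_k$ be the maximal minors of this family. The 2-determinant of \cite{kh,ae} can be written as
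\begin{equation}\label{det2}
\dettwo(e_0,\ldots,e_k)=\gcd_i\lambda_i+\sum_i\lambda_i \bmod 2 .
\end{equation}
Suppose that a tuple $Z$ in $\Z^n$ consists of $n+1$ pairs with differences $e_i$. Deleting either point of the $i$-th pair leaves a family of volume $|\lambda_i|$. Hence
\begin{equation}\label{pairs}
\kappa(Z)=\dettwo(e_0,\ldots,e_n).
\end{equation}

Now let $A$ be a full tuple in $\Z^{n+1}$, let $\omega$ be a generic weight, and let $\zeta\in\Z^{n+1}$. A mixed cell consists of $n+1$ pairs, whose differences we denote by $e_0,\ldots,e_n$. The mixed volume and the \emph{2-intersection number} of \cite{ae} are the following sums over the mixed cells of $\omega$:
\[
\MV(A)=\sum|\det(e_0,\ldots,e_n)|,\qquad
\iota_2(\omega;\zeta)=\sum\dettwo(e_0,\ldots,e_n,\zeta).
\]
The tuple is \emph{2-developed with respect to $\zeta$} if, for each integer covector $v$ with $v(\zeta)$ odd, the points where $v$ is maximal on $A_i$ are congruent modulo 2 for at least one $i$. For such tuples $\iota_2(\omega;\zeta)$ does not depend on $\omega$ \cite[Subsection 2.2]{ae}. When the $A_i$ are the vertex sets of polytopes $P_i$, it is the \emph{2-mixed volume} $\MV_2(P_0,\ldots,P_n;\zeta)$.

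Only the residue of $\zeta$ modulo 2 matters, and $\iota_2=0$ if this residue is zero. After a change of basis we may therefore assume that $\zeta=(0,\ldots,0,1)$, and we do so from now on.

\section{The Flag Defect}

In Subsection \ref{sdef} we define the flag defect of a simplex. In Subsection \ref{scong} we compute its sum over the $d+2$ simplices spanned by $d+2$ points. Subsection \ref{smixed} does the same for tuples.

\subsection{Standard Flags}\label{sdef}

Order $\F_2^m$ lexicographically; any other total order would serve equally well. For a nonempty family $\tau$ of points of $\Z^m$, let $o(\tau)$ be the smallest point in the affine span of their residues in $\F_2^m$.

\begin{defin}
An ordering $a_0,\ldots,a_d$ of a family $\sigma$ is \emph{standard} if the points
\[
o(a_0),\quad o(a_0,a_1),\quad\ldots,\quad o(a_0,\ldots,a_d)
\]
are distinct. The number of standard orderings is denoted by $N(\sigma)$.
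\end{defin}

The number $N(\sigma)$ depends only on the residues, and equals 1 for a single point.

\begin{lemma}\label{rec}
If the residues of $\sigma$ are affinely dependent, then $N(\sigma)=0$. Otherwise $N(\sigma)$ is odd, and for $d\geqslant1$
\[
N(\sigma)=\sum_{a\in U}N(\sigma\setminus a),
\]
where $U\subset\sigma$ is the unique subfamily of odd size whose residues add up to $o(\sigma)$.
\end{lemma}

$\vartriangleleft$ If the residues are dependent, then in every ordering two consecutive spans coincide. Suppose that they are independent. The sequence of the points $o$ is nonincreasing, so an ordering is standard exactly when consecutive terms differ. The last two differ exactly when $o(\sigma)$ is not in the span of $\sigma\setminus a_d$, that is, when $a_d\in U$. This gives the recursion. Since $|U|$ is odd, $N(\sigma)$ is odd by induction. $\vartriangleright$

A family of $d+1$ points in a $d$-dimensional lattice has odd volume exactly when its residues are independent. So the following number is an integer.

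\begin{defin}
The \emph{flag defect} of a family $\sigma$ of $d+1$ points in a $d$-dimensional lattice is
\[
\nu(\sigma)=\frac{N(\sigma)-\Vol(\sigma)}2 .
\]
For a triangulation $T$, put $\nu(T)=\sum_{\sigma\in T}\nu(\sigma)$.
\end{defin}

Note that $\nu(\sigma)=0$ if $\Vol(\sigma)=0$.

\begin{exa}\label{low}
A segment of length $l$ has $\nu\equiv\lfloor l/2\rfloor\pmod2$. A triangle of odd volume in $\Z^2$ has $N=1$ if one of its vertices is congruent to $(0,0)$, and $N=3$ otherwise. Thus, for a triangle, $\nu\equiv\lfloor\Vol/2\rfloor$, except that we must add 1 when the residues of its vertices are $(1,0)$, $(0,1)$ and $(1,1)$.
\end{exa}

\subsection{The Circuit Congruence}\label{scong}

\begin{theor}\label{cong}
For every family $Z$ of $d+2$ points in a $d$-dimensional lattice,
\[
\sum_{z\in Z}\nu(Z\setminus z)\equiv\kappa(Z)\pmod2 .
\]
\end{theor}

\begin{proof}
Put $\Sigma(Z)=\sum_zN(Z\setminus z)$. The left-hand side is $\frac12\Sigma(Z)-V(Z)$, so we must prove that $\Sigma(Z)\equiv2g(Z)\pmod4$. If $g(Z)$ is even, then all the volumes are even and $\Sigma(Z)=0$. If $g(Z)$ is odd, the residues span a $d$-dimensional affine space. It remains to prove the following statement:
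\begin{quote}
\emph{If a family $Z$ of $d+2$ points of $\F_2^m$ has a $d$-dimensional affine span, then $\Sigma(Z)\equiv2\pmod4$.}
\end{quote}
For $d=0$ we have $\Sigma(Z)=1+1$. Let $d\geqslant1$. There is exactly one nonempty subfamily $K\subset Z$ of even size with zero sum, and $Z\setminus z$ is independent exactly when $z\in K$. Choose a subfamily $U$ of odd size with sum $o(Z)$.

For $z\in K$ we have $o(Z\setminus z)=o(Z)$. The odd subfamily of $Z\setminus z$ with this sum is $U_z=U$ if $z\notin U$, and the symmetric difference $U_z=U\triangle K$ if $z\in U$. By Lemma \ref{rec},
\[
\Sigma(Z)=\sum_{z\in K}\ \sum_{w\in U_z}N(Z\setminus\{z,w\}).
\]

First let $w\notin K$. Then $w\in U_z$ if and only if $w\in U$. For such $w$, the sum over $z\in K$ is $\Sigma(Z\setminus w)$. The family $Z\setminus w$ has $d+1$ points and a $(d-1)$-dimensional span, so $\Sigma(Z\setminus w)\equiv2\pmod4$ by induction.

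Now let $w\in K$. Then $w\in U_z$ if and only if exactly one of $z,w$ belongs to $U$. This condition is symmetric, so each such unordered pair contributes $2N(Z\setminus\{z,w\})$. The family $Z\setminus\{z,w\}$ is independent, so the contribution is $2$ modulo 4.

Altogether,
\[
\Sigma(Z)\equiv2\,|U\setminus K|+2\,|U\cap K|\cdot|K\setminus U|\pmod 4 .
\]
Since $|K|$ is even, $|K\setminus U|\equiv|U\cap K|\pmod2$. Therefore $\Sigma(Z)\equiv2|U|\equiv2\pmod 4$.
\end{proof}

\subsection{The Mixed Flag Defect}\label{smixed}

\begin{defin}
The \emph{mixed flag defect} of a tuple $C$ in $\Z^n$ with $\|C\|=n$ is
\[
\rho(C)=\sum_{J(C)\subset I\subset\{0,\ldots,n\}}\nu(C_I)\bmod2 .
\]
For a triangulation $T$ of a tuple, put $\rho(T)=\sum_{C\in T}\rho(C)$.
\end{defin}

Such a tuple has a one-point component, so the number of sets $I$ is even. Consequently $\rho(C)$ depends only on the residues of the points modulo 2, and it vanishes when $\Vol(C)$ is even.

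\begin{exa}\label{rho1}
For $n=1$, the smallest residue in $\Lambda_{\{0,1\}}$ is that of $(\epsilon_1,0)$. Computing $N$ as in Example \ref{low}, we get
\[
\rho(\{a,a'\},\{b\})\equiv(a-a')\,b,\qquad \rho(\{a\},\{b,b'\})\equiv0 .
\]
\end{exa}

\begin{prop}\label{mcong}
Let $Z$ be a tuple in $\Z^n$ with $\|Z\|=n+1$, and let $z$ run over the points of the components $Z_i$ with $i\in J(Z)$. Then
\[
\sum_z\rho(Z\setminus z)=
\begin{cases}
\dettwo(e_0,\ldots,e_n)&\text{if the $Z_i$ are pairs with differences $e_i$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}

$\vartriangleleft$ Expand the left-hand side and collect the terms $\nu((Z\setminus z)_I)$ with a given $I$.

If $I\not\supset J(Z)$, such terms occur only when $J(Z)\setminus I=\{j\}$, $|Z_j|=2$ and $z\in Z_j$. The two terms both equal $\nu(Z_I)$, so they cancel.

If $I\supset J(Z)$, all our points $z$ occur. Deleting a one-point component from $Z_I$ leaves a family of volume zero, so by Theorem \ref{cong} these terms add up to $\kappa(Z_I)$. The nonzero volumes $\Vol(Z_I\setminus z)$ do not depend on $I$, hence $\kappa(Z_I)=\kappa(Z)$.

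The number of sets $I\supset J(Z)$ is even unless $J(Z)=\{0,\ldots,n\}$. In that case all components are pairs, and (\ref{pairs}) applies. $\vartriangleright$

\section{The 2-Mixed Volume}

Subsection \ref{sstokes} expresses the 2-intersection number of an arbitrary tuple through its boundary. Subsection \ref{snopol} uses this to show that two natural descriptions of the 2-mixed volume are impossible.

\subsection{The Boundary Formula}\label{sstokes}

Let $A$ be a full tuple in $\Z^{n+1}$ and $\omega$ a generic weight. Let $h$ be the last coordinate and $\pi$ the projection that forgets it. The triangulation $S_\omega$ triangulates the upper and the lower boundary of the Cayley polytope of $A$ with respect to $h$. Their projections are triangulations $T^+$ and $T^-$ of the tuple $\pi(A)$ in $\Z^n$. By (\ref{refine}), they are induced by the weights $\pm h+\varepsilon\omega$ for small $\varepsilon>0$.

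\begin{theor}\label{stokes}
For every full tuple $A$ in $\Z^{n+1}$ and every generic weight $\omega$,
\[
\iota_2(\omega;\zeta)\equiv\MV(A)+\rho(T^+)+\rho(T^-)\pmod2 .
\]
In particular, the 2-intersection number depends only on the subdivision induced on the boundary.
\end{theor}

\begin{proof}
Up to sign, the maximal minors of $(e_0,\ldots,e_n,\zeta)$ are the maximal minors of $(\pi e_0,\ldots,\pi e_n)$ together with $\det(e_0,\ldots,e_n)$. The last one is an integer combination of the others, so (\ref{det2}) gives
\[
\dettwo(e_0,\ldots,e_n,\zeta)\equiv\det(e_0,\ldots,e_n)+\dettwo(\pi e_0,\ldots,\pi e_n).
\]
Apply Proposition \ref{mcong} to $\pi(C)$ for every cell $C$, mixed or not. We obtain
\[
\iota_2(\omega;\zeta)-\MV(A)\equiv\sum_{C\in S_\omega}\sum_z\rho\bigl(\pi(C\setminus z)\bigr).
\]
The families $C\setminus z$ in this sum are the facets of the simplices of $S_\omega$ that have no empty component. An interior facet occurs twice. A facet in a vertical part of the boundary projects to a family of volume zero, and so contributes nothing. The remaining facets project to the simplices of $T^+$ and $T^-$. Each of these simplices occurs, because a full tuple has no empty component.
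\end{proof}

\subsection{The 2-Mixed Volume Is Not a Polarization}\label{snopol}

\begin{theor}\label{nopol}
Let $G$ be an abelian group containing $\F_2$. Consider lattice polytopes in $\R^{n+1}$, $n\geqslant1$.
\begin{enumerate}
\item There is no $G$-valued function $q$ of polytopes such that
\[
\MV_2(P_0,\ldots,P_n;\zeta)=\sum_{I\subset\{0,\ldots,n\}}(-1)^{n+1-|I|}\,q\Bigl(\sum_{i\in I}P_i\Bigr)
\]
for all tuples that are 2-developed with respect to $\zeta$.
\item There is no symmetric $G$-valued function $B$ of arbitrary $(n+1)$-tuples of polytopes that is Minkowski additive in each argument and extends $\MV_2(\,\cdot\,;\zeta)$.
\end{enumerate}
\end{theor}

\begin{proof}
Let $n=1$. For $b\in\{0,1,2\}$ put
\[
P_b=\conv\{(0,0),(1,4),(1,b)\},\qquad Q_b=\conv\{(0,0),(1,3),(1,b)\}.
\]
Comparing edges shows that $P_b+Q_{b'}=P_{b'}+Q_b$. For $b\ne b'$, the triangles $P_b$ and $Q_{b'}$ have no parallel nonvertical edges, so the number $m(b,b')=\MV_2(P_b,Q_{b'};\zeta)$ is defined.

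On the upper boundary of $P_b+Q_{b'}$, the edge of $P_b$ comes first. On the lower boundary it comes first exactly when $b<b'$. By Example \ref{rho1}, we have $\rho(T^+)=0$, and $\rho(T^-)=1$ exactly when $b>b'$. The pairs $(P_b,Q_{b'})$ and $(P_{b'},Q_b)$ have the same Minkowski sum and the same sum of areas, hence the same mixed volume. Theorem \ref{stokes} now gives
\begin{equation}\label{odd}
m(b,b')-m(b',b)=1\in\F_2\qquad(b\ne b').
\end{equation}

If $q$ exists, the left-hand side equals $u(b)-u(b')$ with $u(b)=q(Q_b)-q(P_b)$. If $B$ exists, the identity $P_b+Q_0=P_0+Q_b$ and the symmetry of $B$ give the same expression with $u(b)=B(Q_0,Q_b)-B(P_0,Q_b)$. In both cases, adding (\ref{odd}) over $(b,b')=(0,1),(1,2),(2,0)$ gives $0=1$.

For $n>1$, place the triangles in the last two coordinates and append the unit segments of the other $n-1$ axes. The tuple remains 2-developed. Its mixed cells are obtained by appending these segments to the planar ones, so by (\ref{det2}) the 2-mixed volume does not change. Fixing the appended arguments turns $q$ or $B$ into a function of the same kind for the triangles, which is impossible.
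\end{proof}

\section{Signs of the Leading Coefficients}

Subsection \ref{sstate} states the formulas for the resultant and the Chow form, and Subsection \ref{sproof} proves them. Subsection \ref{sdisc} treats discriminants. Subsection \ref{snomixed} shows that the non-mixed cells cannot be left out.

\subsection{The Resultant and the Chow Form}\label{sstate}

\begin{theor}\label{res}
For every full tuple $A$ of finite sets in $\Z^n$, there is a unique choice of the sign of $\Res_A$ such that, for all generic weights $\omega$,
\[
\init_\omega\Res_A=\prod_{C\in S_\omega}(-1)^{\rho(C)}\,m_C .
\]
With this choice for all tuples, the equality
\[
\init_\omega\Res_A=\prod_{D\in S_\omega}\Res_D
\]
holds for every weight $\omega$, generic or not.
\end{theor}

\begin{exa}
Let $f_0=a_0+a_1x$ and $f_1=b_0+b_1x+b_2x^2$. Each triangulation has exactly one cell of the form $(\{0,1\},\{j\})$. This cell contributes $(-1)^jb_j$ by Example \ref{rho1}, and the other cells contribute no sign. We get $\Res=a_1^2b_0-a_0a_1b_1+a_0^2b_2$.
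\end{exa}

\begin{rem}
Let $\gamma$ and $\delta$ be positive integer weights whose initial forms are monomials, with coefficients $r_\gamma$ and $r_\delta$. Let $\tilde A_i$ consist of the points $(a,\gamma_{i,a})$ and $(a,-\delta_{i,a})$, $a\in A_i$. For any generic weight $\omega$ on $\tilde A$, the triangulations $T^+$ and $T^-$ are induced by small perturbations of $\gamma$ and $\delta$. Theorems \ref{res} and \ref{stokes} give
\[
r_\gamma/r_\delta=(-1)^{\rho(T^+)+\rho(T^-)}=(-1)^{\MV(\tilde A)+\iota_2(\omega;\zeta)} .
\]
This is the formula of \cite[Subsection 4.2]{ae}.
\end{rem}

For a full finite set $A\subset\Z^n$, the toric \emph{Chow form} is $R_A=\Res_{(A,\ldots,A)}$. A weight $\omega\in\R^A$ gives the weight $\omega_a$ to all the variables $c_{0,a},\ldots,c_{n,a}$. For a simplex $\sigma\subset A$, let $[\sigma]=\det(c_{i,a})_{a\in\sigma}$, with the columns ordered so that the determinant of the vectors $(1,a)$ is positive. The next theorem normalizes $R_A$ directly, without reference to the sign chosen in Theorem \ref{res}.

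\begin{theor}\label{chow}
For every full finite set $A\subset\Z^n$, there is a unique choice of the sign of $R_A$ such that, for all generic weights $\omega\in\R^A$,
\[
\init_\omega R_A=\prod_{\sigma\in S_\omega}(-1)^{\nu(\sigma)}\,[\sigma]^{\Vol(\sigma)} .
\]
With this choice for all sets, $\init_\omega R_A=\prod_{D\in S_\omega}R_D$ for every $\omega\in\R^A$.
\end{theor}

\subsection{Proofs of Theorems \ref{res} and \ref{chow}}\label{sproof}

Both theorems reduce to configurations with a single affine relation. Let $A$ be a full configuration in a $d$-dimensional lattice. Suppose that every full $D\subset A$ has a nonzero polynomial $F_D$, given up to sign, whose variables take their weights from the points of $D$. Suppose that, for all $D$ and $\omega$,
\begin{equation}\label{upto}
\init_\omega F_D=\pm\prod_{D'\in S_{\omega|_D}}F_{D'} .
\end{equation}
Fix the signs of $F_\sigma$ for the simplices. Call $D$ \emph{good} if the sign of $F_D$ can be chosen so that (\ref{upto}) holds with a plus sign for all generic weights on $D$. This choice is then unique, and we always make it.

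\begin{lemma}\label{glue}
If all full $D$ with $d+2$ points are good, then all full $D$ are good, and {\rm(\ref{upto})} holds with a plus sign for every weight.
\end{lemma}

$\vartriangleleft$ It suffices to treat $D=A$. Fix either sign of $F_A$. If all the cells of $\omega$ are good, let $s(\omega)$ be the sign in (\ref{upto}). Let $\omega+\eta$ be generic, with $\eta$ small. By (\ref{refine}),
\[
\init_{\omega+\eta}F_A=\init_\eta\init_\omega F_A
=s(\omega)\prod_{D\in S_\omega}\init_\eta F_D
=s(\omega)\prod_{\sigma\in S_{\omega+\eta}}F_\sigma .
\]
Thus $s(\omega)=s(\omega')$ for all generic $\omega'$ close to $\omega$.

Let $W$ be the set of weights all of whose cells have at most $d+2$ points. The function $s$ is defined on $W$. It is locally constant there, because generic weights are dense. A weight outside $W$ is affine on some full family of $d+3$ points, so the complement of $W$ lies in a finite union of subspaces of codimension 2. Hence $W$ is connected and $s$ is constant on it. This proves that $A$ is good.

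Once all full subfamilies are known to be good, $s$ is defined for every weight. The displayed computation then shows that $s=1$ everywhere. $\vartriangleright$

\begin{proof}[Proof of Theorem \ref{res}]
Apply Lemma \ref{glue} to the Cayley configuration, with $F_D=\Res_D$ and $F_C=(-1)^{\rho(C)}m_C$ for the simplices. Theorem \ref{prod} gives (\ref{upto}). Let $Z$ be a full tuple with $\|Z\|=n+1$. We must check that the quotient of the coefficients of $\Res_Z$ at its two triangulations is $(-1)^{\rho(T_+(Z))+\rho(T_-(Z))}$. This exponent is the sum computed in Proposition \ref{mcong}.

If some $Z_i$ is a point, then $\Res_Z$ has degree zero in the coefficients of $f_j$ for all $j\ne i$. So it is a monomial, and the quotient is 1, as required.

Otherwise $f_i=x^{a_i}(p_i+q_ix^{e_i})$ for all $i$. Let $\sum\lambda_ie_i=0$ be the relation given by the maximal minors, and put $g=\gcd\lambda_i$ and $\mu=\lambda/g$. The map $x\mapsto(x^{e_0},\ldots,x^{e_n})$ has degree $g$ onto the subtorus $\{u^\mu=1\}$, and the system says that $x^{e_i}=-p_i/q_i$. Hence
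\[
\Res_Z=\pm\Bigl(\prod_{\mu_i>0}(-p_i)^{\mu_i}\prod_{\mu_i<0}q_i^{-\mu_i}
-\prod_{\mu_i<0}(-p_i)^{-\mu_i}\prod_{\mu_i>0}q_i^{\mu_i}\Bigr)^{g}.
\]
The two triangulations select the two extreme terms. The quotient of their coefficients is $(-1)^{g+\sum|\lambda_i|}=(-1)^{\dettwo(e_0,\ldots,e_n)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chow}]
The cells of the weight $(\omega,\ldots,\omega)$ on $(A,\ldots,A)$ are the tuples $(D,\ldots,D)$ with $D\in S_\omega$. So Theorem \ref{prod} gives (\ref{upto}) for $F_D=R_D$. A system supported on a simplex $\sigma$ can have a root only if $[\sigma]=0$, and the degree formula gives $R_\sigma=\pm[\sigma]^{\Vol(\sigma)}$. We choose the sign $(-1)^{\nu(\sigma)}$.

Let $Z$ be a full set of $n+2$ points with the relation $\lambda$. Put $g=g(Z)$ and $\mu=\lambda/g$. Let $y=(y_z)$ be the vector of signed maximal minors of the matrix $(c_{i,z})$, formed with the same signs as $\lambda$. Then $y_z=\sgn(\lambda_z)\,[Z\setminus z]$ whenever $\lambda_z\ne0$.

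For a generic system with a root, the matrix $(c_{i,z})$ has full rank, and $y$ spans its kernel. The roots are the points $x$ for which $(x^z)_{z\in Z}$ is proportional to $y$. There are $g$ of them, and $y^\mu=1$. Thus $R_Z$ is the $g$-th power of an irreducible factor of
\[
H=\prod_{\mu_z>0}y_z^{\mu_z}-\prod_{\mu_z<0}y_z^{-\mu_z}.
\]
Both $R_Z$ and $H^g$ have degree $V(Z)$ in the coefficients of each $f_i$, so they are proportional. The two initial forms of $H^g$ at generic weights are
\[
\prod_{\sigma\in T_+(Z)}[\sigma]^{\Vol(\sigma)}
\qquad\text{and}\qquad
(-1)^{g+V(Z)}\prod_{\sigma\in T_-(Z)}[\sigma]^{\Vol(\sigma)} .
\]
By Theorem \ref{cong}, $g+V(Z)\equiv\nu(T_+(Z))+\nu(T_-(Z))\pmod 2$. So $Z$ is good, and Lemma \ref{glue} finishes the proof.
\end{proof}

\subsection{Discriminants}\label{sdisc}

For $f=\sum_{a\in A}c_ax^a$, the \emph{principal $A$-determinant} is
\[
E_A=R_A(f,\,x_1\partial_1f,\ldots,x_n\partial_nf).
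\]
We take it with the sign of Theorem \ref{chow}. The substitution respects weights, and it sends $[\sigma]$ to the nonzero monomial $\Vol(\sigma)\prod_{a\in\sigma}c_a$. Theorem \ref{chow} therefore gives the following statement.

\begin{cor}\label{EA}
The leading coefficient of $E_A$ at a coherent triangulation $T$ is
\[
\prod_{\sigma\in T}(-1)^{\nu(\sigma)}\Vol(\sigma)^{\Vol(\sigma)} .
\]
Moreover, $\init_\omega E_A=\prod_{D\in S_\omega}E_D$ for every weight $\omega$.
\end{cor}

Let $A$ affinely generate $\Z^n$. Let $\Delta_A$ be its discriminant, which is set equal to 1 if the singular polynomials do not form a hypersurface. For each nonempty face $\Gamma$ of $Q=\conv A$, identify the affine lattice generated by $A\cap\Gamma$ with $\Z^{\dim\Gamma}$ in any way. Define $E_\Gamma$, $\Delta_\Gamma$, $\Vol_\Gamma$ and $\nu_\Gamma$ for the set $A\cap\Gamma$ in this lattice. For a vertex $a$, we have $E_a=\Delta_a=c_a$, $\Vol_a=1$ and $\nu_a=0$.

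By \cite[Chapter 10, Theorem 1.2]{gkz}, up to a nonzero constant factor,
\begin{equation}\label{factor}
E_\Gamma=\prod_{\Gamma'\subset\Gamma}\Delta_{\Gamma'}^{\,m(\Gamma',\Gamma)} .
\end{equation}
Here $m(\Gamma',\Gamma)$ is the multiplicity of the toric variety of $A\cap\Gamma$ along the orbit of the face $\Gamma'$, and $m(\Gamma,\Gamma)=1$. Define integers $e(\Gamma)$ by
\[
e(Q)=1,\qquad \sum_{\Gamma\supset\Gamma'}m(\Gamma',\Gamma)\,e(\Gamma)=0\quad\text{for }\Gamma'\ne Q .
\]
Up to sign, they are the Euler obstructions of the toric variety of $A$ \cite{es,mt}. If this variety is smooth, then $e(\Gamma)=(-1)^{n-\dim\Gamma}$.

\begin{theor}\label{disc}
The sign of $\Delta_A$ can be chosen so that, for every generic weight $\omega$, the coefficient of the monomial $\init_\omega\Delta_A$ equals
\[
K\prod_\Gamma\ \prod_{\sigma\in T_\Gamma}\Bigl((-1)^{\nu_\Gamma(\sigma)}\Vol_\Gamma(\sigma)^{\Vol_\Gamma(\sigma)}\Bigr)^{e(\Gamma)} .
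\]
Here $T_\Gamma$ is the triangulation that $\omega$ induces on $\Gamma$, and $K>0$ depends only on $A$. In particular, the sign of this coefficient is
\[
(-1)^{\sum_\Gamma e(\Gamma)\,\nu_\Gamma(T_\Gamma)} .
\]
\end{theor}

\begin{exa}
For a plane conic, $A$ consists of the lattice points of the triangle with vertices $(0,0)$, $(2,0)$, $(0,2)$, and all $e(\Gamma)$ are odd. We compute the exponent by Example \ref{low}.
\begin{itemize}
\item The undivided triangle gives $2+1+1+1$.
\item The triangulation containing the triangle $(1,0),(0,1),(1,1)$ gives 1.
\item The other unimodular triangulations give 0.
\end{itemize}
This agrees with
\[
\Delta_A=-4c_{00}c_{20}c_{02}-c_{10}c_{01}c_{11}+c_{00}c_{11}^2+c_{20}c_{01}^2+c_{02}c_{10}^2 .
\]
\end{exa}

\begin{exa}
Let $A=\{0,1\}^3$. The six tetrahedra around the diagonal from $000$ to $111$ all have $N=1$, and the induced triangulations of the faces have $\nu=0$. So the sign is positive.

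Now take the tetrahedron $000,011,101,110$ together with the four corners. The central tetrahedron has $\nu=-1$. The corner at $111$ has $N=9$ and $\nu=4$, and the other corners have $\nu=0$. Each of the three squares through $111$ has $\nu=1$, and the other faces have $\nu=0$. The total is even. Accordingly, the terms $c_{000}^2c_{111}^2$ and $4c_{000}c_{011}c_{101}c_{110}$ of Cayley's hyperdeterminant have the same sign.
\end{exa}

\begin{proof}[Proof of Theorem \ref{disc}]
By (\ref{factor}) and the definition of $e$, we have $\Delta_A=K\prod_\Gamma E_\Gamma^{e(\Gamma)}$ for a nonzero rational number $K$. Choose the sign of $\Delta_A$ so that $K>0$. Initial forms are multiplicative, so it remains to apply Corollary \ref{EA} to each face.
\end{proof}

\subsection{The Mixed Cells Do Not Suffice}\label{snomixed}

For $n=1$ every cell is mixed. One might hope for a version of Theorem \ref{res} that uses only the mixed cells in every dimension. There is none.

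\begin{prop}\label{nomixed}
Let $n\geqslant2$. There is no $\F_2$-valued function $s$ of mixed simplices such that, for every full tuple in $\Z^n$, the leading coefficients of the resultant are given, up to a common sign, by $\prod(-1)^{s(C)}$ over the mixed cells.
\end{prop}

$\vartriangleleft$ Suppose that $s$ exists. Let $\Delta=\{v_0,\ldots,v_n\}$ be the vertex set of the standard simplex. First take $A_i=\{v_k\}$ and $A_j=\Delta$ for $j\ne i$. The resultant is $\pm c_{i,v_k}$, and each triangulation has exactly one mixed cell. Every mixed simplex of this tuple occurs in some coherent triangulation: take the weight equal to zero on it and generic negative elsewhere. Hence $s$ takes the same value $\phi(i,k)$ on all of them.

Now take $A=(\Delta,\ldots,\Delta)$. Its resultant is the determinant of size $n+1$, and the monomial of every permutation $w$ is a leading one. A corresponding triangulation has one mixed cell with $C_i=\{v_{w(i)}\}$ for each $i$, and no other mixed cells. So, with a common sign,
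\[
\sgn w=\pm(-1)^{\sum_i\phi(i,w(i))}.
\]
Multiply these equalities over the six permutations that fix $3,\ldots,n$. The left-hand side gives $-1$. On the right, every $\phi(i,k)$ occurs an even number of times, and the product is $1$. $\vartriangleright$

\begin{rem}
Lemma \ref{rec} computes the flag defect of a $d$-simplex by linear algebra over $\F_2$ on at most $2^{d+1}$ faces. So, in a fixed dimension, the sign is found with a bounded number of operations per cell. We do not know whether the parity of the flag defect can be computed in time polynomial in $d$.
\end{rem}

\end{document}
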